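\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{natbib}
\usepackage{hyperref}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\gambles}{\mathcal{L}}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\lP}{{\underline{P}}}
\newcommand{\lQ}{{\underline{Q}}}
\newcommand{\lR}{{\underline{R}}}
\newcommand{\lE}{{\underline{E}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\set}[2]{\left\{#1\colon#2\right\}}
\newcommand{\sd}{\mathbin{\triangle}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
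\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Mixing a symmetrical model into a model of symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Cooman and Miranda showed that the strongly invariant natural extension of a weakly invariant coherent lower prevision can be found by mixing transformed gambles, provided that the mixtures have the Moore--Smith property. Amenability of the monoid of transformations is another known sufficient condition. We give a condition that is necessary and sufficient, for every monoid and every such lower prevision: the Moore--Smith property should hold approximately, on one event at a time.

For a countable monoid, mixing works for all these lower previsions exactly when a Reiter condition holds uniformly over the space, and the powers of a single random transformation then produce all the extensions. Countability cannot be dropped. For full groups of permutations the condition reduces to a F{\o}lner criterion, but for general groups it does not. Finally, for any monoid with $d$ generators the extension can be computed from $d$ mixtures, and this number is optimal.
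\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
The subject of this paper is the passage from a belief model that is symmetrical to one that expresses a belief in symmetry. \citet{cooman2007} call the first kind of model \emph{weakly invariant} and the second \emph{strongly invariant}. Suppose a subject has a weakly invariant model, and then learns that the phenomenon itself is symmetrical. Can she add this information coherently, and if so, what do her buying prices become?

Take a coin about which she knows nothing, so that she will pay at most $\min\{f(h),f(t)\}$ for a gamble $f$ on the outcome. If she learns that heads and tails are interchangeable, she becomes indifferent between $f$, its mirror image, and any mixture of the two. She can therefore price $f$ by the mixture that her old model values most. This is the even mixture, and the resulting price $\frac12[f(h)+f(t)]$ is the correct one. But if the same recipe is applied with all four maps of $\{h,t\}$ to itself, it returns $\max\{f(h),f(t)\}$, and she incurs a sure loss. So mixing sometimes works and sometimes fails, and we want to know exactly when.

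The known answers are sufficient conditions. \citet[Section~3.5]{walley1991} proved that mixing works for Abelian monoids of transformations. \citet[Theorem~13]{cooman2007} proved it whenever any two mixtures have a common successor, which they call the Moore--Smith property. Mixing also works for every left amenable monoid. This follows from the fixed point theorem of \citet{day1961}, or from the existence of ergodic nets for amenable operator semigroups; see \citet{schreiber2013} and \citet{kreidler2018} for recent accounts. The two conditions are related. \citet{fritz2021} showed that a semigroup is left amenable if and only if any two of its formal, countably infinite, mixtures have a common multiple, while \citet{guba2021} showed that finite mixtures on an amenable group may have none.

Here we find the exact condition. After fixing notation in Section~\ref{sec:notation}, we determine in Section~\ref{sec:exact} what mixing produces for an arbitrary monoid, and characterise the cases where it produces the right answer (Theorem~\ref{theo:main}). In Section~\ref{sec:countable} we prove that for countable monoids this characterisation, which concerns one event at a time, becomes uniform over all gambles (Theorem~\ref{theo:countable}), and that this fails for uncountable ones. Section~\ref{sec:geometry} relates the condition to the geometry of the orbits. It holds for many non-amenable groups without the Moore--Smith property. For full groups it is equivalent to a F{\o}lner condition (Theorem~\ref{theo:folner}), and we disprove this equivalence for general groups. In Section~\ref{sec:several} we ask how many mixtures are needed when one is not enough, and give the optimal bound in terms of the number of generators (Theorem~\ref{theo:several}). Section~\ref{sec:conclusions} records what remains open.

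Several of our tools are borrowed. The minimal sets of Section~\ref{sec:exact} are the irreducible affine flows of topological dynamics \citep{glasner1976}, and ergodic nets go back to \citet{eberlein1949}. That the amenability of a group can be tested on one event at a time is a theorem of \citet{moore2013}, and part of Theorem~\ref{theo:main} extends it to arbitrary actions and belief models. Other debts are noted where they arise.

\section{Lower previsions, transformations and mixtures}\label{sec:notation}
Let $\X$ be a non-empty set, and $\gambles(\X)$ the space of \emph{gambles}, or bounded real functions, on $\X$, with the supremum norm. We often identify an event $A\subseteq\X$ with its indicator $I_A$. A \emph{coherent lower prevision} is a super-additive and non-negatively homogeneous real functional $\lP$ on $\gambles(\X)$ with $\lP(f)\geq\inf f$. If it is linear, it is a \emph{coherent prevision}, and it is then determined by its values on events. We write $\M(\lP)$ for the set of coherent previsions that dominate $\lP$. The map $\lP\mapsto\M(\lP)$ is a bijection onto the non-empty weak*-compact convex sets of coherent previsions, and its inverse takes lower envelopes \citep[Chapter~3]{walley1991}. The smallest coherent lower prevision is the \emph{vacuous} one, $f\mapsto\inf f$.

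Let $\T$ be a monoid of maps $T\colon\X\to\X$, and put $T^tf:=f\circ T$. A \emph{mixture} is a finite convex combination $U=\sum_k\lambda_kT_k^t$ with $T_k\in\T$. The mixtures form a convex monoid $\T^*$ of linear operators of norm one, with identity $\Id$. The \emph{successors} of $U$ are the products $WU$ with $W\in\T^*$. We denote by $\N$ the linear span of the gambles $f-T^tf$, where $f\in\gambles(\X)$ and $T\in\T$. For any mixture $U$ we have $f-Uf\in\N$, and therefore $U\N\subseteq\N$. For an operator $U$ of norm one, the Ces\`aro means $C_n(U):=\frac1n\sum_{k=0}^{n-1}U^k$ satisfy
\begin{equation}\label{eq:cesaro}
\norm{C_n(U)(\Id-U)}\leq 2/n.
\end{equation}

A coherent prevision $P$ is \emph{invariant} if it vanishes on $\N$. A coherent lower prevision $\lP$ is \emph{strongly invariant} if all elements of $\M(\lP)$ are invariant. It is \emph{weakly invariant} if $\lP(T^tf)\geq\lP(f)$ for all $f$ and $T$. In that case $\lP(Uf)\geq\lP(f)$ for all mixtures $U$. Weak invariance is equivalent to the set $\M(\lP)$ being \emph{invariant}, meaning that $P\circ U\in\M(\lP)$ for all $P\in\M(\lP)$ and $U\in\T^*$; see \citet[Theorems~2 and~5, Proposition~12]{cooman2007}. Mixtures then do not increase the seminorm
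\[
\norm{f}_\lP:=\max\set{\abs{P(f)}}{P\in\M(\lP)}=\max\{-\lP(f),-\lP(-f)\},
\]
which is the supremum norm when $\lP$ is vacuous.

With a weakly invariant coherent $\lP$ we associate its \emph{strongly invariant natural extension} and its \emph{mixture lower prevision}:\footnote{Nothing is lost by working on all of $\gambles(\X)$. A weakly invariant assessment on a smaller domain that avoids sure loss has a weakly invariant natural extension \citep[Theorem~8]{cooman2007}, to which our results apply.}
\[
\lE_\lP(f):=\inf\set{P(f)}{P\in\M(\lP)\text{ invariant}},
\qquad
\lQ_\lP(f):=\sup_{U\in\T^*}\lP(Uf).
\]
If $\M(\lP)$ has an invariant element, then $\lE_\lP$ is the smallest strongly invariant coherent lower prevision that dominates $\lP$. Otherwise $\lE_\lP=+\infty$. Clearly $\lP\leq\lQ_\lP\leq\lE_\lP$, and $\lQ_\lP(f)\leq\sup f$. We omit the subscript when $\lP$ is vacuous. In this notation, the theorem of De Cooman and Miranda states that if any two mixtures have a common successor, then $\lQ_\lP=\lE_\lP$, and the supremum is a limit along $\T^*$.

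\section{The mixture lower prevision for an arbitrary monoid}\label{sec:exact}
We first find out what $\lQ_\lP$ is when nothing is assumed about $\T$. Call a set of coherent previsions \emph{minimal} if it is minimal among the non-empty, weak*-compact, convex and invariant sets. By Zorn's Lemma, every set with these four properties includes a minimal one. The minimal singletons correspond to the invariant coherent previsions.

\begin{proposition}\label{prop:minimax}
For any weakly invariant coherent lower prevision $\lP$ and any gamble $f$,
\[
\lQ_\lP(f)=\min_{\substack{\K\subseteq\M(\lP)\\ \K\text{ minimal}}}\ \max_{P\in\K}P(f).
\]
\end{proposition}

\begin{proof}
The function $(P,U)\mapsto P(Uf)$ is affine in each variable, and continuous in $P$ on the compact convex set $\M(\lP)$. The minimax theorem \citep{fan1953} therefore allows us to interchange the two optimisations:
\[
\lQ_\lP(f)=\min_{P\in\M(\lP)}\sup_{U\in\T^*}P(Uf)=\min_{P\in\M(\lP)}\ \max_{P'\in\K_P}P'(f),
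\]
where $\K_P$ is the weak*-closure of $\set{P\circ U}{U\in\T^*}$. Each $\K_P$ is a compact, convex and invariant subset of $\M(\lP)$. So it includes a minimal set, over which the maximum is no larger. Conversely, a minimal set coincides with $\K_P$ for each of its elements $P$.
\end{proof}

The theorem below shows that mixing fails as soon as one minimal set has more than one element, and that this can be detected on events. Its fifth statement is the announced weakening of the Moore--Smith property.

\begin{theorem}[Exact condition for mixing]\label{theo:main}
Let $\T$ be any monoid of transformations of $\X$, and $\lP$ a weakly invariant coherent lower prevision. The following are equivalent.
\begin{enumerate}[1.]
\item $\lQ_\lP=\lE_\lP$.
\item $\lQ_\lP$ is coherent.
\item $\lQ_\lP(g)\geq0$ for all $g$ in $\N$.
\item There is a net of mixtures $U_\alpha$ with $\norm{U_\alpha g}_\lP\to0$ for all $g$ in $\N$.
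\item For every event $A$ and every $\epsilon>0$, any two mixtures $U$ and $V$ have successors $U'$ and $V'$ with $\norm{U'I_A-V'I_A}_\lP<\epsilon$.
\item Every weakly invariant coherent lower prevision $\lR\geq\lP$ is dominated by an invariant coherent prevision.
\end{enumerate}
When they hold, we have for every net as in~4, every $\lR$ as in~6 and every gamble $f$ that
\begin{equation}\label{eq:limit}
\lE_\lR(f)=\lQ_\lR(f)=\lim_\alpha\lR(U_\alpha f).
\end{equation}
\end{theorem}

\begin{proof}
$1\Rightarrow2$. Since $\lQ_\lP$ is finite, $\lE_\lP$ is the lower envelope of a non-empty set of coherent previsions.

$2\Rightarrow3$. Eq.~\eqref{eq:cesaro} with $U=T^t$ gives $\lQ_\lP(f-T^tf)\geq0$. Every element of $\N$ is a finite sum of such gambles, and $\lQ_\lP$ is super-additive.

$3\Rightarrow4$. Let $g\in\N$ and $\epsilon>0$. Choose $U$ with $\lP(Ug)>-\epsilon$. Since $-Ug\in\N$, we can also choose $V$ with $\lP(-VUg)>-\epsilon$. By weak invariance $\lP(VUg)\geq\lP(Ug)>-\epsilon$, so $\norm{VUg}_\lP<\epsilon$. Given $g_1,\dots,g_n$ in $\N$, we can therefore choose mixtures $W_1,\dots,W_n$ in turn such that $\norm{W_k(W_{k-1}\cdots W_1g_k)}_\lP<\epsilon$. As mixtures do not increase the seminorm, $W:=W_n\cdots W_1$ satisfies $\norm{Wg_k}_\lP<\epsilon$ for all $k$. These $W$, indexed by $\{g_1,\dots,g_n\}$ and $\epsilon$, make up the required net.

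$4\Rightarrow5$. Since $UI_A-VI_A\in\N$, we can take $U'=U_\alpha U$ and $V'=U_\alpha V$ for large $\alpha$.

$5\Rightarrow6$. Let $\K\subseteq\M(\lR)\subseteq\M(\lP)$ be minimal. Fix an event $A$ and $\epsilon>0$, and let $a$ and $b$ be the minimum and the maximum of $P(A)$ over $\K$. Apply Proposition~\ref{prop:minimax} to the lower envelope of $\K$ and the gambles $I_A$ and $-I_A$. This yields mixtures $U$ and $V$ such that
\[
P(UI_A)>b-\epsilon\quad\text{and}\quad P(VI_A)<a+\epsilon\qquad\text{for all $P\in\K$}.
\]
Because $\K$ is invariant, these inequalities remain true for all successors of $U$ and $V$. Hence $b-a<3\epsilon$. So the elements of $\K$ agree on every event, and $\K$ consists of a single, invariant, coherent prevision.

$6\Rightarrow1$. Apply statement~6 to the lower envelope of a minimal $\K\subseteq\M(\lP)$. Then $\K$ has an invariant element, and by minimality no other element. Now use Proposition~\ref{prop:minimax}.

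Finally, $\lR$ inherits statement~6 from $\lP$, so $\lE_\lR=\lQ_\lR$. For every mixture $V$,
\[
\lQ_\lR(f)\geq\lR(U_\alpha f)\geq\lR(U_\alpha Vf)+\lR(U_\alpha(f-Vf))\geq\lR(Vf)-\norm{U_\alpha(f-Vf)}_\lP.
\]
The last term tends to zero, and taking the supremum over $V$ gives Eq.~\eqref{eq:limit}.
\end{proof}

The Moore--Smith property gives statement~5 with $U'=V'$. By Eq.~\eqref{eq:cesaro}, the directed set $\T^*$ is then itself a net as in statement~4, and we recover the theorem of De Cooman and Miranda. Eq.~\eqref{eq:limit} also shows that mixing works for every weakly invariant model as soon as it works for the vacuous one.

\begin{definition}
A monoid of transformations is \emph{averaging} if the statements of Theorem~\ref{theo:main} hold for the vacuous lower prevision, or equivalently, for all weakly invariant coherent lower previsions.
\end{definition}

By statement~6, a monoid that is not averaging has a weakly invariant coherent lower prevision without any strongly invariant extension. So even the existence part of their theorem cannot be carried beyond the averaging monoids.

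\section{Countable monoids}\label{sec:countable}
In Theorem~\ref{theo:main}, the mixtures may depend on the event. We now ask whether a single mixture can serve for all events together. If $U=\sum_k\lambda_kT_k^t$ and $\nu_x:=\sum_k\lambda_k\delta_{T_kx}$ is the probability mass function into which $U$ spreads the point $x$, then
\begin{equation}\label{eq:reiter}
\norm{U(\Id-T^t)}=\sup_{x\in\X}\norm{\nu_x-T\nu_x}_1,
\end{equation}
where $T\nu$ is the image of $\nu$ under $T$. Requiring this to be small is Reiter's condition, imposed on all starting points at once. By a \emph{random transformation} we mean an operator $M=\sum_kp_kT_k^t$, with countably many $T_k\in\T$ and non-negative weights $p_k$ that sum to one.

\begin{theorem}[Uniform mixing]\label{theo:countable}
For a countable monoid $\T$ of transformations of any set $\X$, the following are equivalent.\footnote{The step from~1 to~2 resembles the uniform ergodic theorems of \citet{lotz1985} on spaces such as $\ell^\infty$. Those start from a strongly convergent sequence of operators, whereas we only have a net, which need not converge. The step from~2 to~3 adapts the construction of \citet{kaimanovich1983} and \citet{rosenblatt1981}, which \citet{hartman2023} use in a similar way for $C^*$-algebras. Property~4 is known as stiffness.}
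\begin{enumerate}[1.]
\item $\T$ is averaging.
\item There is a sequence of mixtures $U_n$ with $\norm{U_n(\Id-T^t)}\to0$ for all $T$ in $\T$.
\item There is a random transformation $M$ with $\norm{M^n(\Id-T^t)}\to0$ for all $T$ in $\T$.
\item There is a random transformation $M$ such that every coherent prevision $P$ with $P\circ M=P$ is invariant.
\item For every $\epsilon>0$, any two mixtures have successors $U'$ and $V'$ with $\norm{U'-V'}<\epsilon$.
\end{enumerate}
For $M$ as in~3, every weakly invariant coherent $\lP$ and every gamble $f$, we then have
\[
\lE_\lP(f)=\lim_{n\to\infty}\lP(M^nf).
\]
\end{theorem}

\begin{proof}
$1\Rightarrow2$. Fix a finite $F\subseteq\T$ and $\epsilon>0$. Give $B:=[-1,1]^\X$ the product topology, which is compact and Hausdorff. For a mixture $U$ with rational weights, let
\[
B_U:=\set{f\in B}{\norm{U(f-T^tf)}\leq\epsilon\text{ for all $T\in F$}}.
\]
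This set is convex and symmetric. It is also closed, because each value of $U(f-T^tf)$ involves only finitely many values of $f$. There are countably many sets $B_U$, and by statement~4 of Theorem~\ref{theo:main} they cover $B$. By Baire's theorem, one of them has an interior point $f_0$. So there is a finite $D\subseteq\X$ such that this $B_U$ contains every $f\in B$ that agrees with $f_0$ on $D$. If $g\in B$ vanishes on $D$, then $f_0I_D\pm g\in B_U$, and hence $g\in B_U$.

It remains to deal with $D$. The finitely many gambles $U(I_{\{x\}}-T^tI_{\{x\}})$, with $x\in D$ and $T\in F$, belong to $\N$. So some mixture $V$ maps each of them to a gamble of norm at most $\epsilon/(1+\abs{D})$. Writing any $f\in B$ as $fI_{D^c}+\sum_{x\in D}f(x)I_{\{x\}}$, we find that $\norm{VU(\Id-T^t)}\leq2\epsilon$ for all $T\in F$. Now let $F$ increase to $\T$ and $\epsilon$ decrease to zero.

$2\Rightarrow5\Rightarrow1$. Statement~2 implies by convexity that
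\begin{equation}\label{eq:merge}
\norm{U_n(V-W)}\to0\quad\text{for all mixtures $V$ and $W$}.
\end{equation}
This gives statement~5, which in turn implies statement~5 of Theorem~\ref{theo:main}.

$2\Rightarrow3$. List $\T$ as $T_1,T_2,\dots$, with repetitions allowed, and let $n_k:=k2^k$. Using Eq.~\eqref{eq:merge}, choose mixtures $W_1,W_2,\dots$ in turn such that
\[
\norm{W_kW(\Id-T_i^t)}\leq1/k
\]
whenever $i\leq k$ and $W$ is a product of at most $n_k$ factors from $W_1,\dots,W_{k-1}$, the empty product included. Let $M:=\sum_{k\geq1}2^{-k}W_k$. For $k\geq i$, expand $M^{n_k}$ as a convex combination of products of the $W_j$. The products in which all indices are below $k$ have total weight $(1-2^{1-k})^{n_k}\leq e^{-2k}$. Every other product has the form $W'W_jW$, where $W_j$ is its rightmost factor with $j\geq k$, and then $\norm{W'W_jW(\Id-T_i^t)}\leq1/j\leq1/k$. Hence
\[
\norm{M^n(\Id-T_i^t)}\leq\norm{M^{n_k}(\Id-T_i^t)}\leq1/k+2e^{-2k}\quad\text{for all $n\geq n_k$}.
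\]

$3\Rightarrow4$. If $P\circ M=P$, then $P(f-T^tf)=P(M^n(f-T^tf))\to0$.

$4\Rightarrow1$. Let $\lR$ be weakly invariant and coherent, and $P\in\M(\lR)$. The previsions $P\circ C_n(M)$ lie in $\M(\lR)$. By Eq.~\eqref{eq:cesaro}, any of their cluster points is fixed by $M$, and is therefore invariant. This is statement~6 of Theorem~\ref{theo:main}.

For the last claim, choose mixtures $V_n$ with $\norm{V_n-M^n}\to0$, and apply Eq.~\eqref{eq:limit} to the sequence $V_n$.
\end{proof}

In the finite case, it follows that the hypothesis of De Cooman and Miranda was already necessary.

\begin{corollary}
A finite monoid of transformations is averaging if and only if it has the Moore--Smith property.
\end{corollary}

\begin{proof}
Only necessity needs proof. Since $\T^*$ is compact in norm, the sequence in Theorem~\ref{theo:countable} has a cluster point $U\in\T^*$, and $UT^t=U$ for all $T$. So $U=UV$ is a successor of every mixture $V$.
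\end{proof}

At the other extreme, Theorem~\ref{theo:countable} is false for uncountable groups. To show this we use the level set identities of \citet{namioka1964}: if $T$ is a permutation, $\nu$ is a finitely supported probability mass function, and $D_s:=\set{x}{\nu(x)>s}$, then
\begin{equation}\label{eq:layers}
\norm{\nu-T\nu}_1=\int_0^\infty\abs{TD_s\sd D_s}\,\mathrm{d}s
\quad\text{and}\quad
\int_0^\infty\abs{D_s}\,\mathrm{d}s=1.
\end{equation}

\begin{example}[Countability is needed]\label{ex:uncountable}
Let $\Gamma$ be the free group on $a$ and $b$. It is residually finite, so for each $n\geq1$ it has a finite quotient $\Gamma_n$ in which no non-empty reduced word of length at most $n$ is trivial. Let $\X$ be the disjoint union of the $\Gamma_n$, and $\T$ the group of all permutations that preserve each of these blocks.

We first show that $\T$ is averaging. Let $\Pi f$ be obtained from a gamble $f$ by replacing it with its mean on each block, and put $c:=\norm{f-\Pi f}$. Order each block so that the running sums of $f-\Pi f$ stay in $[-c,c]$. This can be done by taking a non-positive term next when the running sum is non-negative, and a positive term otherwise. Let $\sigma\in\T$ move every point to the next one in its block, cyclically, and let $h(x)$ be the running sum just before $x$. Then $f-\Pi f=\sigma^th-h$, so $C_m(\sigma^t)f\to\Pi f$ uniformly by Eq.~\eqref{eq:cesaro}. Apply this to $f=UI_A$ and to $f=VI_A$, which both have $\Pi f=\Pi I_A$, to get statement~5 of Theorem~\ref{theo:main}.

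Now view $a$ and $b$ as elements of $\T$, acting by left multiplication. Let $U$ be a mixture of $m$ permutations, and take $x\in\Gamma_m$. Any non-empty level set $D$ of $\nu_x$ has at most $m$ points, so the edges $(y,ay)$ and $(y,by)$ inside $D$ form a forest. Hence $\abs{aD\cap D}+\abs{bD\cap D}<\abs{D}$, which gives $\abs{aD\sd D}+\abs{bD\sd D}>2\abs{D}$. By Eqs.~\eqref{eq:reiter} and~\eqref{eq:layers},
\[
\norm{U(\Id-a^t)}+\norm{U(\Id-b^t)}\geq2\quad\text{for every mixture $U$}.
\]
So statement~2 of Theorem~\ref{theo:countable} fails for $\T$, and no countable submonoid containing $a$ and $b$ is averaging. $\blacklozenge$
\end{example}

\section{Averaging and the geometry of the orbits}\label{sec:geometry}
\subsection{Amenability and growth}
A monoid $\T$ is \emph{left amenable} if some coherent prevision $m$ on $\gambles(\T)$ is invariant under all the maps $S\mapsto TS$. Such a monoid is averaging, by Day's argument: if $\lR$ is weakly invariant and $P\in\M(\lR)$, then $f\mapsto m(S\mapsto P(S^tf))$ is an invariant element of $\M(\lR)$. The converse holds when there is a point $x$ for which $T\mapsto Tx$ is one-to-one. Indeed, $f\mapsto\inf_Tf(Tx)$ is weakly invariant, and an invariant prevision that dominates it can be carried over from the orbit of $x$ to $\T$.

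Without such a point, the orbits may be far smaller than the monoid, and amenability is no longer needed.\footnote{The entropy estimate in the next proof is a standard device for random walks; see \citet{kaimanovich1983} and \citet{benjamini2015}.}

\begin{proposition}\label{prop:growth}
Let $\T$ consist of one-to-one maps, and let $F\subseteq\T$ be finite and contain the identity. Put $M:=\frac{1}{\abs{F}}\sum_{S\in F}S^t$ and $v_F(n):=\sup_x\abs{F^nx}$. Then
\[
\norm{C_n(M)(\Id-T^t)}\leq2\sqrt{\frac{\abs{F}\log v_F(n)}{n}}\quad\text{for all $T\in F$}.
\]
In particular, $\T$ is averaging if $\frac1n\log v_F(n)\to0$ for every such $F$.
\end{proposition}

\begin{proof}
Fix $x$, and let $\mu_0:=\delta_x$ and $\mu_{k+1}:=\frac1{\abs{F}}\sum_{S\in F}S\mu_k$. Let $H$ denote Shannon entropy. By injectivity $H(S\mu_k)=H(\mu_k)$, so $H(\mu_{k+1})-H(\mu_k)$ is the mean over $S\in F$ of the relative entropy of $S\mu_k$ with respect to $\mu_{k+1}$. Apply Pinsker's inequality, and keep only the terms where $S$ is $T$ or the identity:
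\[
H(\mu_{k+1})-H(\mu_k)\geq\frac{1}{2\abs{F}}\sum_{S\in F}\norm{S\mu_k-\mu_{k+1}}_1^2\geq\frac{1}{4\abs{F}}\norm{\mu_k-T\mu_k}_1^2.
\]
Summed over $k<n$, the left-hand sides give $H(\mu_n)\leq\log v_F(n)$. The bound now follows from the Cauchy--Schwarz inequality and Eq.~\eqref{eq:reiter}. Under the growth assumption it yields statement~4 of Theorem~\ref{theo:main}.
\end{proof}

\begin{example}[Neither amenable nor directed]
The following action is of a type that goes back to \citet{douwen1990}. Let $c_0,c_1,\dots$ be a sequence in $\{1,2,3\}$ whose consecutive terms differ, and which contains every finite string with this property. Let $T_i$ be the permutation of $\nats=\{0,1,\dots\}$ that swaps $n$ and $n+1$ whenever $c_n=i$, and fixes the other points. If the string $i_1\dots i_m$ starts at position $n$, then $T_{i_m}\cdots T_{i_1}n=n+m$. So the $T_i$ generate a free product of three groups of order two, which is not amenable. It lacks the Moore--Smith property too: a common successor $U$ of the three mixtures $\frac12(\Id+T_i^t)$ would satisfy $UT_i^t=U$ for all $i$, and so by Eq.~\eqref{eq:reiter} there would be a finite orbit. But every $v_F$ grows at most linearly, so this group is averaging. $\blacklozenge$
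\end{example}

\subsection{F{\o}lner sets and full groups}
For a countable group $\G$ of permutations, one would like a criterion in terms of sets rather than mixtures. For finite $F\subseteq\G$, call a finite set $D\subseteq\X$ \emph{$(F,\epsilon)$-F{\o}lner} if $\sum_{T\in F}\abs{TD\sd D}<\epsilon\abs{D}$. Following \citet{ma2026}, call the action \emph{ubiquitously amenable} if for all such $F$ and all $\epsilon>0$ there is a finite $K\subseteq\G$ such that every set $Kx$ includes an $(F,\epsilon)$-F{\o}lner set. Graphs with this property are the F{\o}lner graphs of \citet{elek2023}.

This condition turns out to describe a larger group. The \emph{full group} $[\G]$ consists of the permutations $\pi$ for which there is a finite $K\subseteq\G$ with $\pi x\in Kx$ for all $x$. If $\pi$ agrees with $T_i\in\G$ on the cell $A_i$ of a finite partition, then $f-\pi^tf=\sum_i(f_i-T_i^tf_i)$ with $f_i:=fI_{\pi(A_i)}$. So $\G$ and $[\G]$ have the same space $\N$, and the same strongly invariant models. By statement~3 of Theorem~\ref{theo:main}, $[\G]$ is averaging whenever $\G$ is.

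\begin{theorem}[F{\o}lner criterion]\label{theo:folner}
Let $\G$ be a countable group of permutations of $\X$. Then $[\G]$ is averaging if and only if the action of $\G$ is ubiquitously amenable.
\end{theorem}

\begin{proof}
Suppose first that ubiquitous amenability fails for some $F$ and $\epsilon$, where we may assume that $F$ contains the identity. Let the finite sets $K_n$ increase to $\G$, and choose $x_n$ such that $K_nx_n$ includes no $(F,\epsilon)$-F{\o}lner set. This property survives when we replace the $x_n$ by a subsequence and keep the $K_n$. We can therefore arrange either that $x_n$ is constant, or that the sets $FK_nx_n$ are pairwise disjoint. In both cases $Y:=\bigcup_nK_nx_n$ includes no $(F,\epsilon)$-F{\o}lner set $D$. In the second case this is because $\abs{D}$ and $\abs{TD\sd D}$ are the sums of the corresponding numbers for the pieces $D\cap K_nx_n$.

By Eq.~\eqref{eq:layers}, $\sum_{T\in F}\norm{\nu-T\nu}_1\geq\epsilon$ for all finitely supported probability mass functions $\nu$ on $Y$. Separate the convex set of the tuples $(\nu-T\nu)_{T\in F}$ from the open $\epsilon$-ball in $\ell^1(\X)^F$. This gives gambles $f_T$ such that $g:=\sum_{T\in F}(f_T-T^tf_T)\geq\epsilon$ on $Y$. Now consider the coherent lower prevision
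\[
\lR(f):=\inf_{T\in\G}\liminf_{n\to\infty}f(Tx_n).
\]
It is weakly $[\G]$-invariant, because $f(\pi Tx_n)\geq\min_{S\in K}f(STx_n)$ for a finite set $K$ associated with $\pi$. Since $Tx_n\in Y$ for large $n$, we have $\lR(g)\geq\epsilon$, so no invariant prevision dominates $\lR$. Hence $[\G]$ is not averaging.

Conversely, let the action be ubiquitously amenable. We verify statement~3 of Theorem~\ref{theo:main} for $[\G]$. Assume that $\lQ(g)=-c<0$ for some $g\in\N$, and put
\[
\alpha:=\frac{c}{4\norm{g}+2c},\qquad r:=\lceil1/\alpha\rceil,\qquad\eta:=\frac{c}{4r}.
\]
Choose a mixture $U$ such that $h:=Ug\geq-c-\eta$, and let $A:=\set{x}{h(x)\geq-c/2}$. Since $h\in\N$, we can write $h=\sum_{T\in F}(f_T-T^tf_T)$ for some finite $F\subseteq\G$ containing the identity. Then $\abs{\sum_{x\in D}h(x)}\leq\sum_{T\in F}\norm{f_T}\abs{TD\sd D}$ for finite $D$. So for small enough $\epsilon$, the mean of $h$ over any $(F,\epsilon)$-F{\o}lner set $D$ is at least $-c/4$. As $h\leq\norm{g}$, this forces
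\begin{equation}\label{eq:density}
\abs{D\cap A}\geq\alpha\abs{D}.
\end{equation}
Take $K$, containing the identity, as in the definition of ubiquitous amenability. Then every $Kx$ meets $A$, and so
\begin{equation}\label{eq:syndetic}
\abs{Z}\leq\abs{K}\,\abs{KZ\cap A}\quad\text{for all finite $Z\subseteq\X$}.
\end{equation}

We next replace the factor $\abs{K}$, which depends on $h$, by $r$, which does not.\footnote{Enlarging a finite set to a F{\o}lner set at a bounded distance is an idea of \citet{ma2026} and \citet{elek2023}.} Let $\delta:=\epsilon/(2\abs{F})$, choose $m$ with $(1+\delta)^m\geq\abs{K}$, and put $L:=KF^m$. Let $Z$ be finite and non-empty. If $\abs{F^{j+1}Z}<(1+\delta)\abs{F^jZ}$ for some $j<m$, then $F^jZ$ is an $(F,\epsilon)$-F{\o}lner set between $Z$ and $LZ$, and Eq.~\eqref{eq:density} gives $\abs{LZ\cap A}\geq\alpha\abs{Z}$. Otherwise $\abs{F^mZ}\geq\abs{K}\abs{Z}$, and Eq.~\eqref{eq:syndetic} applied to $F^mZ$ gives $\abs{LZ\cap A}\geq\abs{Z}$. In both cases $r\abs{LZ\cap A}\geq\abs{Z}$.

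A family of finite sets has distinct representatives if any $n$ of its members together contain at least $n$ points, for every $n$ \citep{hall1948}. Applied to the sets $(Lx\cap A)\times\{1,\dots,r\}$ with $x\in A^c$, this gives an at most $r$-to-one map $\phi\colon A^c\to A$ with $\phi(x)\in Lx$. The cells $\{y\}\cup\phi^{-1}(y)$, $y\in A$, partition $\X$. Let $\sigma$ permute each cell cyclically. Then $\sigma x\in L^{-1}Lx$, so $\sigma\in[\G]$, and the mixture $W:=C_{(r+1)!}(\sigma^t)$ replaces a gamble by its mean on each cell. On a cell with $s+1\leq r+1$ points,
\[
WUg=Wh\geq\frac{-c/2-s(c+\eta)}{s+1}\geq-c+\frac{c}{4(r+1)}.
\]
This contradicts $\lQ(g)=-c$.
\end{proof}

So ubiquitous amenability is necessary for $\G$ itself to be averaging, and F{\o}lner's theorem suggests that it might be sufficient. It is not, even with three generators.

\begin{example}[F{\o}lner sets are not enough]\label{ex:hair}
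Let $\Gamma$ be free on $a$ and $b$, and let $\chi\colon\Gamma\to\ints$ be the homomorphism with $\chi(a)=1$ and $\chi(b)=0$. Let $\ell(j)$ be the exponent of $3$ in the non-zero integer $j$, and $\ell(0):=0$. Define
\[
\X:=\set{(\gamma,i)\in\Gamma\times\nats}{i\leq\ell(\chi(\gamma))},\qquad A:=\set{(\gamma,i)\in\X}{i\geq1}.
\]
Let $a$ and $b$ act by left multiplication on $A^c=\Gamma\times\{0\}$, and fix the points of $A$. Let $c$ add one to $i$, modulo $\ell(\chi(\gamma))+1$. These three permutations generate our group $\G$.

Call $k$ consecutive points of $A$ with the same $\gamma$ a $k$-segment. A word of length $m$ in the generators and their inverses moves at most $m$ points out of a segment. From any point we can reach all points of some $k$-segment in at most $2k+2\cdot3^k$ steps: if there is no such segment above the present $\gamma$, descend to $i=0$, apply $a$ until $\chi$ is a non-zero multiple of $3^k$, and climb. So the action is ubiquitously amenable, $[\G]$ is averaging, and invariant previsions exist. They all give probability zero to $A^c$, since conditioning on $A^c$ would otherwise show that $\Gamma$ is amenable. Hence $\lE(A)=1$.

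Under the map $(\gamma,i)\mapsto(\chi(\gamma),i)$, the generators descend to permutations of the set of pairs $(j,i)$ with $j\in\ints$ and $0\leq i\leq\ell(j)$. Let $D_n$ consist of the pairs with $1\leq j\leq3^n$. Each generator moves at most one point out of $D_n$. Since $\sum_{j=1}^{3^n}\ell(j)=(3^n-1)/2$, less than a third of the points of $D_n$ have $i\geq1$. If $U$ is a mixture of words of length at most $m$, then $UI_A$ depends only on $(\chi(\gamma),i)$, and its mean over $D_n$ is at most $\frac13+m3^{-n}$. Letting $n\to\infty$, we find for the group $\G$ that
\[
\lQ(A)\leq\tfrac13<1=\lE(A).
\]
So $\G$ is not averaging, although it has the same strongly invariant models as the averaging group $[\G]$. $\blacklozenge$
\end{example}

\section{Using several mixtures}\label{sec:several}
When $\lQ_\lP$ is not super-additive, the subject can obtain a higher price by splitting a gamble into parts and mixing each part separately. With $k$ parts she arrives at
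\[
\lQ^{(k)}_\lP(f):=\sup\Bigl\{\sum_{j=1}^k\lP(U_jf_j)\colon U_j\in\T^*,\ f_j\in\gambles(\X),\ \sum_{j=1}^kf_j=f\Bigr\}.
\]
One might hope that some fixed $k$ gives a version of the Moore--Smith theorem for all monoids. The next theorem identifies the $k$ that is needed. Its first part is a simple duality argument, close to \citet[Theorem~11]{cooman2007}. The point is that this bound cannot be lowered.

\begin{theorem}[Number of mixtures]\label{theo:several}
Let $d\geq2$.
\begin{enumerate}[1.]
\item If $\T$ is generated by $d$ transformations, or more generally by $d$ averaging submonoids, then $\lQ^{(d)}_\lP=\lE_\lP$ for every weakly invariant coherent $\lP$.
\item There is a monoid generated by $d$ transformations of a countable set, with a unique invariant coherent prevision, and an event $A$ such that $\lE(A)=1$ and $\lQ^{(d-1)}(A)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
A monoid with one generator is Abelian and hence averaging. So for the first statement, let $\T_1,\dots,\T_d$ be averaging submonoids that generate $\T$. Every invariant $P\in\M(\lP)$ satisfies $\sum_j\lP(U_jf_j)\leq P(\sum_jf_j)$, so $\lQ^{(d)}_\lP\leq\lE_\lP$. Let $\lE_j$ be the strongly $\T_j$-invariant natural extension of $\lP$. By Theorem~\ref{theo:main}, it is coherent and at most $\lQ_\lP$, so
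\[
\lR(f):=\sup\Bigl\{\sum_{j=1}^d\lE_j(f_j)\colon\sum_{j=1}^df_j=f\Bigr\}\leq\lQ^{(d)}_\lP(f).
\]
The functional $\lR$ takes values in $(-\infty,+\infty]$, is super-additive and positively homogeneous, and dominates every $\lE_j$. If $\lR(0)=+\infty$, then $\lR=+\infty$ everywhere. Otherwise $\lR(0)=0$ and $\lR(f)\leq-\lR(-f)\leq\sup f$, so $\lR$ is coherent. Every element of $\M(\lR)$ then dominates $\lP$ and is invariant under each $\T_j$, and hence under $\T$. In both cases $\lR\geq\lE_\lP$, as required.

For the second statement, let $\Theta$ be the set of all $\theta\in\nats^d$ with $\min_i\theta_i=0$ and $q=q(\theta):=\max_i\theta_i\geq1$. Let $\X$ consist of $\Theta\times\{0,1\}\times\nats$ and one further point $*$. For $1\leq i\leq d$, let $T_i$ fix $*$, and put
\[
T_i(\theta,z,n):=(\theta,z',\lfloor n/q\rfloor),\quad\text{where $z'=1$ if and only if $(n\bmod q)<\theta_i$}.
\]
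Let $B_{ij}$ be the event that $\theta_i=0$ and $\theta_j=q$, and $B_{ij}'$ its subset where $z=1$. Then $T_i^{-1}(B'_{ij})=\emptyset$ and $T_j^{-1}(B'_{ij})=B_{ij}$, so every invariant prevision vanishes on $B_{ij}$. These finitely many events cover $\X\setminus\{*\}$. Hence evaluation at $*$ is the only invariant prevision, and $A:=\{*\}$ has $\lE(A)=1$.

We claim that any $d-1$ mixtures with rational weights fix a common coherent prevision $P$ with $P(A)=0$. Let $\Lambda$ be a weak* cluster point of the logarithmic means
\[
h\mapsto\sum_{n<N}\frac{h(n)}{n+1}\bigg/\sum_{n<N}\frac1{n+1}
\]
on $\gambles(\nats)$. For $0\leq r<q$, the sum of $h(m)/(qm+r+1)$ over all $m$ with $qm+r<N$ differs from $\frac1q\sum_{m<N}h(m)/(m+1)$ by an amount that is bounded in $N$. Therefore
\begin{equation}\label{eq:log}
\Lambda\bigl(n\mapsto I_{q\nats+r}(n)\,h(\lfloor n/q\rfloor)\bigr)=\Lambda(h)/q.
\end{equation}
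For $\theta\in\Theta$ and $s\in[0,1]$, define the coherent prevision
\[
P_{\theta,s}(f):=s\Lambda(f(\theta,1,\cdot))+(1-s)\Lambda(f(\theta,0,\cdot)).
\]
Splitting $\nats$ into residue classes modulo $q$ and using Eq.~\eqref{eq:log}, we get $P_{\theta,s}\circ T_i^t=P_{\theta,\theta_i/q}$, whatever the value of $s$. It follows that $P_{\theta,s}\circ(T_iS)^t=P_{\theta,\theta_i/q}$ for all $S\in\T$.

Now write each of the mixtures $U_1,\dots,U_{d-1}$ as a rational convex combination of words in the generators, and let $a_{ji}\geq0$ be the total weight in $U_j$ of the words of the form $T_iS$. Any remaining weight is on the empty word. Then
\[
P_{\theta,s}\circ U_j=P_{\theta,s_j},\quad\text{where } s_j=s+\sum_{i=1}^da_{ji}\Bigl(\frac{\theta_i}{q}-s\Bigr).
\]
The $d-1$ equations $\sum_ia_{ji}y_i=0$ have a non-zero solution $y\in\ints^d$. We may assume that $\min y\leq0\leq\max y$: this is automatic if some $a_{ji}$ is positive, and otherwise $y$ is unconstrained. Put $\theta_i:=y_i-\min y$, so that $q=\max y-\min y\geq1$, and put $s:=-(\min y)/q\in[0,1]$. Then $\theta_i/q-s=y_i/q$, so $P:=P_{\theta,s}$ is fixed by all $U_j$. This proves the claim.

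If $f_1+\dots+f_{d-1}=I_A$, we conclude that $\sum_j\inf U_jf_j\leq\sum_jP(f_j)=P(A)=0$. By continuity in the weights, $\sum_j\inf U_jf_j\leq0$ for all mixtures $U_j$. Since also $\lQ^{(d-1)}(A)\geq\inf I_A=0$, the proof is complete.
\end{proof}

If we join these spaces for all $d\geq2$ at the point $*$, and let each generator act as the identity outside its own piece, we get a countable monoid for which no finite number of mixtures is enough. Indeed, we still have $\lE(f)=f(*)$, while by the same argument $\lQ^{(d-1)}$ vanishes on the complement of the $d$-th copy of $\Theta\times\{0,1\}\times\nats$.

\section{Conclusions}\label{sec:conclusions}
Mixing turns a symmetrical model into the most conservative model of symmetry that dominates it precisely when the mixtures are approximately directed on each event. For countable monoids, it does so for all symmetrical models precisely when they are approximately directed in norm. Amenability and the Moore--Smith property are both special cases, and neither is necessary. Outside the averaging monoids, some symmetrical beliefs are incompatible with a belief in symmetry.

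Two questions are left open. First, Theorem~\ref{theo:folner} gives a criterion in terms of F{\o}lner sets only for full groups. Example~\ref{ex:hair} shows that a criterion for general groups must distinguish between a group and its full group, and we have none that is simpler than the uniform Reiter condition of Theorem~\ref{theo:countable}. Secondly, the transformations that make Theorem~\ref{theo:several} sharp are not one-to-one. For groups of permutations, Example~\ref{ex:hair} shows that one mixture may be too few even when invariant previsions exist, but we do not know whether two always suffice.

\end{document}
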